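\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\fr}{\mathfrak}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}

\renewcommand{\subsection}[1]%
{\refstepcounter{subsection}{\par\medskip\noindent\bf\thesubsection.~~}}

\begin{document}

\title[Affine slices for all biparabolic subalgebras]%
{Affine slices for the coadjoint action of all biparabolic subalgebras of a reductive Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the coadjoint action of every biparabolic (seaweed) subalgebra of a reductive Lie algebra, over an algebraically closed field of characteristic zero, has an affine slice. This answers a question of Tauvel and Yu. It follows that the field of invariants of this action is always rational, as conjectured by Panyushev.
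\end{abstract}

\maketitle

\section{Introduction}

\subsection{}\label{definition}
We work over an algebraically closed field $\Bbbk$ of characteristic zero. Algebraic groups are linear. The Lie algebra of a group $M$ is written $\fr m$, its identity component $M^{\circ}$, and the stabilizer of a point $a$ is $M_a$.

Let $Q$ be a connected algebraic group. Following Tauvel and Yu \cite{TY}, we call an affine subspace $V\subset\fr q^*$ an {\bf affine slice} for the coadjoint action of $\fr q$ if some open subset $\cO$ of $V$ has these three properties:
\begin{itemize}
\item[$(\mathrm C_1)$] $Q.\cO$ is dense;
\item[$(\mathrm C_2)$] at each $a\in\cO$, the tangent spaces to $Q.a$ and to $\cO$ have zero intersection;
\item[$(\mathrm C_3)$] distinct points of $\cO$ lie in distinct orbits.
\end{itemize}
This notion depends only on $\fr q$. The model is Kostant's slice \cite{Kos1}: if $\fr q$ is reductive and $(e,h,f)$ is a principal $\fr{sl}_2$-triple, then $e+\fr q^{f}$ consists of regular elements and meets each regular orbit exactly once.

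\subsection{}\label{question}
A {\it biparabolic}, or {\it seaweed}, subalgebra of a reductive Lie algebra $\fr g$ is the intersection of two parabolic subalgebras whose sum is $\fr g$. Tauvel and Yu ask in \cite[\S1.2]{TY} whether such an algebra always has an affine slice. Their main theorem gives one when the two Kostant cascades attached to the algebra are disjoint and their union is linearly independent. This covers the Borel subalgebras. On the other hand, if $-1$ lies in the Weyl group, it covers no other parabolic subalgebra.

The other constructions known to us concern truncated algebras. They are due to Joseph \cite{Jos} in type $A$, and to Fauquant-Millet and Lamprou \cite{FL} and Fauquant-Millet \cite{FM} for certain parabolic subalgebras of other types; see also \cite{FJ}.

An affine slice forces the field $\Bbbk(\fr q^*)^Q$ to be rational. Panyushev proved this rationality for biparabolic subalgebras in types $A$ and $C$ and in some further cases, and conjectured it in general \cite[Conjecture 5.6(i)]{Pan2}. (Part (ii) of that conjecture was proved by Ammari \cite{Amm}.) Ooms \cite{Ooms} obtained rationality whenever the algebra of semi-invariants is polynomial, a condition which often holds but can fail \cite{Yak}. He also surveys the known cases.

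Here we show that {\it every biparabolic subalgebra has an affine slice} (Theorem \ref{result}). Panyushev's conjecture follows in all types (Corollary \ref{field}).

Most of the work concerns a parabolic subalgebra with nilradical $\fr u$. We compute the stabilizer of a generic element of $\fr u^*$ modulo $\fr u$, together with its component group and the cocycle that it carries. Kostant slices inside this stabilizer then give an affine subspace which parametrizes generic orbits up to certain signs. We remove the signs by freezing the coordinates concerned and letting some coefficients of cascade root vectors vary instead.

Several tools are borrowed. Lemma \ref{lift} is a form of the Mackey reduction familiar from the orbit method; compare \cite{DKT} and \cite[\S2]{Pan2}. The reductions in Lemmas \ref{typeA} and \ref{heis} are the inductive steps of Panyushev \cite{Pan1,Pan2}, written for an arbitrary diagram; see also \cite{BM,MY,PY} for reductions of this kind. The open orbit in Proposition \ref{stab} goes back to Kostant \cite{Kos2}; see \cite{Pan3} for general nilradicals. The splitting in \ref{split} is akin to the additivity properties of Baur--Moreau \cite{BM} and Moreau--Yakimova \cite{MY}. The latter authors computed the Lie algebras of the maximal reductive stabilizers of quasi-reductive parabolic subalgebras. The stabilizers arising in the orthogonal case are studied in \cite{DKT}.

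\subsection{}\label{basics}
Let $\fr h$ be a Cartan subalgebra of $\fr g$, with root system $R$ and basis $\Pi$. Simple roots are numbered as in Bourbaki, and $\varpi_\alpha^\vee$ is the fundamental coweight attached to $\alpha\in\Pi$. We choose root vectors $e_\gamma\in\fr g^\gamma$ with $[e_\gamma,e_{-\gamma}]=\gamma^\vee$, and put $\fr g^E=\sum_{\gamma\in E}\fr g^\gamma$ for $E\subset R$.

A subset $S\subset\Pi$ generates a root system $R^S=R^S_+\cup R^S_-$, a semisimple subalgebra $\fr g_S$ and a Levi subalgebra $\fr l_S=\fr h+\fr g_S$. A {\it component} of $S$ is a connected component of its Dynkin diagram. Up to conjugacy, the biparabolic subalgebras are the
$$
\fr q_{S,T}=\fr h\oplus\fr g^{R_+^S}\oplus\fr g^{R_-^T},\qquad S,T\subset\Pi
$$
(see \cite[Chapter 40]{TYbook}), and $\fr q_{S,T}\simeq\fr q_{T,S}$. The algebra $\fr q_{S,T}$ is the direct product of its centre and of the biparabolic subalgebra $\fr q_{S,T}\cap\fr g_{S\cup T}$ of $\fr g_{S\cup T}$. Hence its quotient by a central subspace is again biparabolic in some reductive Lie algebra.

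We shall argue by induction on dimension. When a biparabolic subalgebra $\fr q$ is under study, (H) stands for the following hypothesis.
\begin{itemize}
\item[(H)] Every biparabolic subalgebra of dimension $<\dim\fr q$, in any reductive Lie algebra, has an affine slice.
\end{itemize}

\section{An involution attached to Kostant's cascade}

\subsection{}\label{cascade}
In this section $\fr g$ is simple. For $K\subset\Pi$ connected, let $\varepsilon_K$ be the highest root of $R^K$, and let $K^\bullet$ be the set of elements of $K$ not orthogonal to $\varepsilon_K$. The cascade $\cK$ is the smallest family which contains $\Pi$ and, along with any $K$, the components of $K\setminus K^\bullet$. Let $w_0$ be the longest element of the Weyl group, and put $\alpha^*=-w_0\alpha$. The following facts are standard (\cite{Kos2}, \cite[Chapter 40]{TYbook}).
\begin{itemize}
\item[(P1)] Two members of $\cK$ are nested or disjoint, and those with more than one element form a chain. If $K,K'\in\cK$ and $K\not\subset K'$, then $\varepsilon_K$ is strongly orthogonal to $R^{K'}$. Each $\alpha\in\Pi$ lies in $K^\bullet$ for exactly one $K=K(\alpha)$, the smallest member containing $\alpha$.
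\item[(P2)] The sets $\Gamma_K=\{\gamma\in R^K;\ \langle\gamma,\varepsilon_K^\vee\rangle>0\}$, $K\in\cK$, partition $R_+$. If $\gamma\in\Gamma_K\setminus\{\varepsilon_K\}$, then $\langle\gamma,\varepsilon_K^\vee\rangle=1$ and $\varepsilon_K-\gamma\in\Gamma_K$. Two positive roots with sum $\varepsilon_K$ both lie in $\Gamma_K$.
\item[(P3)] $w_0$ is the product of the reflections in the $\varepsilon_K$. Each $K\in\cK$ is $*$-stable, and $K(\alpha)^\bullet=\{\alpha,\alpha^*\}$.
\end{itemize}
In particular, if $\{\alpha\}\notin\cK$, then
\begin{equation}\label{eq:rel}
\alpha+\alpha^*=\varepsilon_{K(\alpha)}-\sum_{K\subsetneq K(\alpha)}n_{\alpha,K}\,\varepsilon_K,
\qquad n_{\alpha,K}=-\langle\alpha,\varepsilon_K^\vee\rangle\geqslant0 .
\end{equation}

\subsection{}\label{involution}
Fix $T\subset\Pi$ and put $T_0=T\cap T^*$. Let $X$ be the union of the members of $\cK$ contained in $T$, and set
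$$
\cB=\{\varepsilon_K;\ K\in\cK,\ K\not\subset T\},\quad
e=\sum_{\beta\in\cB}e_\beta,\quad h=\sum_{\beta\in\cB}\beta^\vee,\quad f=\sum_{\beta\in\cB}e_{-\beta}.
$$
The triple $(e,h,f)$ centralizes $\fr g_X$. So the automorphism
$$\vartheta=\exp(\ad e)\exp(-\ad f)\exp(\ad e)$$
is trivial on $\fr g_X$. It acts on $\fr h$ as $\prod_{\beta\in\cB}s_\beta=w_0w_X$, where $w_X$ is the longest element for $X$. Hence $-\vartheta\alpha\in\alpha^*+\mathbb NX$ for $\alpha\in\Pi\setminus X$.

For $\alpha\in T\setminus X$ we have
$$
\alpha(h)=1-d_\alpha,\qquad d_\alpha=\sum_{K\subsetneq K(\alpha),\ K\not\subset T}n_{\alpha,K}.
$$
If $\alpha\in T_0\setminus X$, then $d_\alpha\geqslant1$, since otherwise \eqref{eq:rel} would put $\varepsilon_{K(\alpha)}$ in $R^T$.

Let $J=\{\alpha\in T_0;\ \alpha(h)=0\}$. This is a $*$-stable set containing $X$. As $\vartheta^2=(-1)^{\ad h}$, the map $\vartheta$ restricts to an involution of $\fr l_J$. By the above, its Satake diagram has black nodes $X$ and arrows given by $*$. Define
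$$
\fr m_0=\fr l_J^{\vartheta},\qquad \fr v=\fr g^{R^T_-\setminus R^J},\qquad \fr m=\fr m_0\ltimes\fr v\subset\fr l_T .
$$

\begin{lemma}\label{tilde}
Let $\alpha\in T_0\setminus X$. There is an element $x_\alpha\in e_{-\alpha}+\fr g^{R_+}$ such that:
\begin{itemize}
\item[a)] if $\alpha(h)=0$, then $x_\alpha\in\fr l_J$ and $[f,x_\alpha]=0$;
\item[b)] if $\alpha(h)=-1$, then $[f,x_\alpha]$ spans $\fr g^{-\vartheta\alpha}$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $\beta=\varepsilon_{K(\alpha)}$, $E=\ad e_\beta$, $F=\ad e_{-\beta}$ and $F'=\ad f-F$. Let $x_\alpha=e_{-\alpha}-EF'e_{-\alpha}$. The roots occurring in $EF'e_{-\alpha}$ lie in $\Gamma_{K(\alpha)}$, so they are positive. The operator $F'$ commutes with $E$ and $F$, while $Fe_{-\alpha}=0$ and $FEe_{-\alpha}=e_{-\alpha}$. Therefore
$$[f,x_\alpha]=-EF'^2e_{-\alpha}.$$
By (P2), $e_{-\alpha}$ is a highest weight vector for the copy of $\fr{sl}_2$ attached to any $\beta'\in\cB\setminus\{\beta\}$. These copies commute, and the highest weights add up to $d=d_\alpha$. So $F'^{d+1}e_{-\alpha}=0$, and $EF'^de_{-\alpha}$ spans $\fr g^{-\vartheta\alpha}$. Take $d=1$ for a) and $d=2$ for b).
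\end{proof}

\subsection{}\label{blocks}
A {\it block} is the union of a component of $T_0$ and its image under $*$. For a block $C$, put $\fr m_C=\fr m\cap\fr g_C$. Let $\fr t$ be the space of $\vartheta$-fixed points in the centre of $\fr l_{T_0}$, and let $\fr v_+=\fr g^{R_-^T\setminus R^{T_0}}$. Since $\vartheta$ preserves each $\fr g_C$,
\begin{equation}\label{eq:m}
\fr m=\Big(\fr t\times\prod_C\fr m_C\Big)\ltimes\fr v_+ .
\end{equation}
If $W=\Bbbk v\oplus W_0$ with $W_0$ symplectic of dimension $2m$, we write
$$\fr j_m=\fr{sp}(W_0)\ltimes\Hom(\Bbbk v,W_0)\subset\fr{sl}(W).$$

\begin{lemma}\label{list}
Suppose that $\fr g$ is not of type $A$. Each block $C$ is of one of four kinds.
\begin{itemize}
\item[(I)] $C\subset J$, and either $\fr m_C=\fr g_C$, or $\fr m_C$ is diagonal in a product $\fr g_C$ of two simple algebras, or $\fr m_C$ is simple without outer automorphisms.
\item[(II)] $C\subset J$, and $(\fr g_C,\fr m_C)$ is $(\fr{sl}_{2m},\fr{so}_{2m})$ or $(\fr{so}_{2m+1},\fr{so}_{2m})$, with $m\geqslant1$.
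\item[(III)] $C$ is of type $A_{2m}$, $m\geqslant 1$. The set $C\setminus J$ consists of one end $\alpha$, with $\alpha(h)=-1$, and $\fr m_C=\fr{sp}_{2m}\ltimes\fr v_{C,1}=\fr j_m$.
\item[(IV)] $C$ is of type $A_{2m+1}$, $m\geqslant0$, and $C\setminus J$ is its set of ends. Here $\fr m_C=\fr{sp}_{2m}\ltimes(\fr v_{C,1}\oplus\fr v_{C,2})$. The second factor is a Heisenberg algebra, $\fr v_{C,1}\simeq\Bbbk^{2m}\oplus\Bbbk^{2m}$, and $\fr v_{C,2}=\fr g^{-\varepsilon_C}$.
\end{itemize}
In this list $\ad h$ acts on $\fr v_{C,i}$ by $i$. In kinds {\rm(II)--(IV)}, $*$ fixes each node of $C$.
\end{lemma}
\begin{proof}
Replacing $T$ by $T_0$ changes none of $X,\cB,J$, so assume $T=T_0$.

Call a component {\it alternating} if it is of type $A$, its nodes are $*$-fixed and lie alternately in and outside $X$, and each node $\alpha\notin X$ satisfies
$$\alpha(h)=-2+(\text{number of neighbours of $\alpha$ in $T$}).$$
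Then $C\cap J$ is obtained by removing the ends which are not in $X$, and it carries the Satake diagram of $(\fr{sl}_{2m},\fr{sp}_{2m})$. So $C$ is of kind (I), (III) or (IV). A block contained in $X$ is of kind (I). We list the remaining blocks, reading the symmetric pairs from their Satake diagrams \cite{Ara}.

{\it Type $C_n$.} The cascade roots are the $2\epsilon_i$. A component containing $\alpha_n$ lies in $X$. Any other component is contained in $J\setminus X$ and gives $(\fr{sl}_k,\fr{so}_k)$, which is of kind (I) or (II).

{\it Types $B_n$ and $D_n$.} The cascade roots are the $\epsilon_i\pm\epsilon_{i+1}$ with $i$ odd, together with $\epsilon_n$ in type $B_n$ for $n$ odd. If $T$ contains just one of $\alpha_{n-1},\alpha_n$ in type $D_n$, then $n$ is even and we may assume $\alpha_n\notin T$. Let $r$ be the largest index with $\alpha_r\notin T$, or $0$ if there is none.

Then $h$ is a sum over the odd $i\leqslant r$. The term of index $i$ is $\epsilon_i+\epsilon_{i+1}$ if $\alpha_i\in T$ and $2\epsilon_i$ otherwise, except that the term $i=n$ is omitted in type $D_n$. So the components contained in $\{\alpha_1,\dots,\alpha_{r-1}\}$ are alternating. The nodes $\alpha_{r+1},\dots,\alpha_n$ lie in $X$ if $r$ is even. If $r$ is odd, they lie in $J$ and give a pair $(\fr{so}_{k+1},\fr{so}_k)$, of kind (I) or (II).

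{\it Exceptional types.} Let $\beta_1,\beta_2,\dots$ be the non-simple cascade roots, in decreasing order. The relations \eqref{eq:rel} are
$$
\begin{array}{ll}
G_2:&2\alpha_2=\beta_1-3\alpha_1;\\[2pt]
F_4:&2\alpha_1=\beta_1-\beta_2-\beta_3-\alpha_2,\quad 2\alpha_4=\beta_2-\beta_3,\quad 2\alpha_3=\beta_3-\alpha_2;\\[2pt]
E_6:&2\alpha_2=\beta_1-\beta_2-\beta_3-\alpha_4,\\
&\alpha_1+\alpha_6=\beta_2-\beta_3,\quad \alpha_3+\alpha_5=\beta_3-\alpha_4;\\[2pt]
E_8:&2\alpha_8=\beta_1-\beta_2-\beta_3-\alpha_7,\quad 2\alpha_1=\beta_2-\beta_3-\beta_4-\alpha_3,\\
&2\alpha_6=\beta_3-\beta_4-\alpha_5-\alpha_7,\quad 2\alpha_4=\beta_4-\alpha_2-\alpha_3-\alpha_5.
\end{array}
$$
The supports of the $\beta_i$ are $F_4\supset C_3\supset C_2$, then $E_6\supset A_5\supset A_3$, and $E_8\supset E_7\supset D_6\supset D_4$. For $E_7$, omit the first relation of $E_8$.

The integer $d_\alpha$ counts, with multiplicity, the subtracted roots not in $R^T$. Thus the blocks which are neither alternating nor inside $X$ all lie in $J$, and they are the following (we write $i$ for $\alpha_i$):
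$$
\begin{array}{lll}
F_4:&\{3\},\ \{4\}&(\fr{sl}_2,\fr{so}_2)\\
&\{3,4\}&(\fr{sl}_3,\fr{so}_3)\\
&\{1,2,3\}&(\fr{so}_7,\fr{so}_6)\\
E_6:&\{1,6\},\ \{3,5\},\ \{1,3,5,6\}&\text{diagonal}\\
&\{2,3,4,5\}&(\fr{so}_8,\fr{so}_7)\\
E_7,E_8:&\{1,\dots,5\},\ \{2,\dots,6\}&(\fr{so}_{10},\fr{so}_9)\\
&\{1,\dots,6\}&(E_6,F_4)\\
E_8:&\{2,\dots,8\}&(\fr{so}_{14},\fr{so}_{13}).
\end{array}
$$
Each is of kind (I) or (II).
\end{proof}

\section{Slices for twisted coadjoint actions}

\subsection{}
In this section $M$ is an arbitrary algebraic group, possibly disconnected, with Lie algebra $\fr m$. Suppose that $M$ acts on an affine space $A$ by affine maps. A {\it slice} of $A$ is an affine subspace having an open subset $\cO$ which satisfies $(\mathrm C_1)$ and $(\mathrm C_3)$. Then $M^\circ.\cO$ is dense too, and $\cO$ may be replaced by any non-empty open subset of itself.

\begin{lemma}\label{C2}
After shrinking $\cO$, a slice $V$ also satisfies $(\mathrm C_2)$. Moreover $\Bbbk(A)^M\simeq\Bbbk(V)$.
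\end{lemma}
\begin{proof}
By Rosenlicht's theorem \cite{Ros}, some dense $M$-stable open set $\mathcal U$ has a geometric quotient $\pi$. By $(\mathrm C_1)$ and $(\mathrm C_3)$, the restriction of $\pi$ to $\cO\cap\mathcal U$ is dominant and injective, hence birational. Its differential is therefore generically injective, whereas $d\pi$ kills the tangent spaces to the orbits.
\end{proof}

\begin{lemma}\label{comp}
Let $M$ be connected and act on a variety. Let $B$ be a closed subgroup such that $B.y$ is open in $M.y$. Then $M_y=B_yM_y^\circ$.
\end{lemma}
\begin{proof}
We have $\fr b+\fr m_y=\fr m$, so $BM_y^\circ$ is open in $M$. For $g\in M_y$ it meets $BM_y^\circ g$. Hence $g\in BM_y^\circ$.
\end{proof}

\subsection{}\label{twisted}
We call $A$ a {\it twisted dual} of $M$ if its direction is the coadjoint module $\fr m^*$, and if for each $a\in A$ the form $\omega_a(x,y)=\langle x.a,y\rangle$ on $\fr m$ is alternating. Note that $\omega_{a+\eta}(x,y)=\omega_a(x,y)-\eta([x,y])$. We call $M$ {\it inner} if $\Ad M=\Ad M^\circ$. Two observations will be used repeatedly.
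\begin{itemize}
\item[(T1)] Any reductive subgroup has a fixed point in $A$. If a subgroup fixes $a$, it preserves $\omega_a$ and its Lie algebra lies in $\ker\omega_a$. If $\omega_a=0$, then $a$ is fixed by $M^\circ$, and $A\simeq\fr m^*$ as an $M^\circ$-space.
\item[(T2)] If $M$ is inner, then $M$ and $M^\circ$ have the same orbits in $A$.
\end{itemize}
To see (T2), note that $Z=\ker\Ad$ acts by translations. Closed subgroups of a vector group are connected, so $Z$ and $Z^\circ$ induce the same translations.

For an $M$-stable ideal $\fr n$, the group $M$ acts on $A_{\fr n}=A/\fr n^\perp$.

\begin{lemma}\label{lift}
Let $A$ be a twisted dual of $M$, and $N$ a unipotent normal subgroup. Let $\xi\in A_{\fr n}$ have an open orbit, and let $F\subset A$ be its fibre. Put
$$M'=M_\xi/N_\xi,\qquad A'=F/(\fr n+\fr m_\xi)^\perp .$$
\begin{itemize}
\item[a)] $A'$ is a twisted dual of $M'$.
\item[b)] Two points of $F$ are $M$-conjugate if and only if their images are $M'$-conjugate. If the image of $Y\subset F$ has dense $M'$-saturation in $A'$, then $M.Y$ is dense in $A$.
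\item[c)] If $A'$ has a slice, so has $A$.
\item[d)] If $A=\fr m^*$, $M=M_1\ltimes N$ and $M_\xi=(M_1)_\xi N_\xi$, then $A'$ is the coadjoint module of $(M_1)_\xi$. The last condition always holds when $N$ is commutative.
\end{itemize}
\end{lemma}
\begin{proof}
Let $a\in F$. The $\omega_a$-orthogonal of $\fr n$ is $\fr m_\xi$. So $\fr n_\xi$ is the kernel of $\omega_a|_{\fr n}$, and the orthogonal of $\fr n_\xi$ is $\fr n+\fr m_\xi$. Thus $\fr n_\xi.a=(\fr n+\fr m_\xi)^\perp$ for all $a\in F$. As $N_\xi$ is connected, each of its orbits is contained and open in a fibre of $F\to A'$. The fibres are therefore exactly the orbits.

The direction of $A'$ is $((\fr n+\fr m_\xi)/\fr n)^*=\fr m'^*$, and its forms are induced by the $\omega_a$. This gives a). Part b) follows, because $M.F$ is open and any element of $M$ sending a point of $F$ into $F$ lies in $M_\xi$. For c), take an affine subspace of $F$ mapping isomorphically onto the given slice. In d), the extension of $\xi$ by zero on $\fr m_1$ is fixed by $(M_1)_\xi$.
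\end{proof}

Let $\fr r_2$ be the non-commutative Lie algebra of dimension $2$. Let $\fr r_3$ have basis $t,x,y$, with $[t,x]=x$, $[t,y]=2y$ and $[x,y]=0$.

\begin{lemma}\label{small}
Suppose that $M$ is inner and $\fr m=\fr s\times\fr r$, where $\fr s$ is the Lie algebra of a reductive subgroup and $\fr r$ is $0$, $\fr r_2$, $\fr r_3$ or $\fr j_1$. Then each twisted dual of $M$ has a slice.
\end{lemma}
\begin{proof}
We may assume that $M$ is connected. Choose a point $a$ fixed by a Levi subgroup. By (T1), $\omega_a$ amounts to an invariant form on $[\fr r,\fr r]$ in the first three cases, and on $\Bbbk^2$ in the last.

In the first three cases no two weights are opposite, so $\omega_a=0$ and $A\simeq\fr s^*\times\fr r^*$. Now $\fr s^*$ has Kostant's slice, $\fr r_2^*$ has an open orbit, and $\fr r_3^*$ has the slice $x^*+\Bbbk y^*$.

In the last case $A\simeq\fr s^*\times A_{\fr r}$, and we apply Lemma \ref{lift} to $A_{\fr r}$ with $N=\Bbbk^2$. If $\omega_a\ne0$, then $N$ is transitive on $A_{\fr n}$ and $M'=\mathrm{SL}_2$. If $\omega_a=0$, then $A_{\fr n}=\Bbbk^2$ and $M'$ is the additive group, which acts trivially on any twisted dual. In both cases $A'$ has a slice.
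\end{proof}

We shall also use the following classical facts \cite{Igu}. In each of its three $8$-dimensional modules, $\mathrm{Spin}_8$ is transitive on the unit quadric. The stabilizer $\mathrm{Spin}_7$ acts on the other two modules by its spin representation, and is transitive on their unit quadrics with stabilizer $G_2$. The group $\mathrm{Spin}_9\times\Bbbk^*$ has an open orbit in the spin module, with stabilizer of Lie algebra $\fr{so}_7$. A group with Lie algebra $\fr g_2$, $\fr{so}_7$ or $\fr{sp}_{2m}$ is automatically inner.

\section{Slices for parabolic subalgebras}

\subsection{}
In this section $\fr g$ is simple and not of type $A$, with adjoint group $G$ and Killing form $\kappa$. We return to the notation of \ref{involution} and \ref{blocks}. Let $\fr p=\fr q_{\Pi,T}=\fr l\ltimes\fr u$, where $\fr l=\fr l_T$, and let $\fr b=\fr h\oplus\fr g^{R_+}$. The corresponding subgroups of $G$ are $P,L,U,B,H$. For $y\in\fr g$ put $\varphi_y=\kappa(y,\cdot)|_{\fr p}$, and set
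$$\xi=\varphi_f|_{\fr u},\qquad D=\{t\in H;\ \beta(t)=1\text{ for all }\beta\in\cB\}.$$
Define $z\in\fr h$ by $\alpha(z)=-1$ on $T\setminus T^*$, $\alpha(z)=1$ on $T^*\setminus T$, and $\alpha(z)=0$ on the other simple roots. Then $w_0z=z$, so the cascade roots vanish on $z$. Both $\ad h$ and $\ad z$ preserve $\fr p_\xi=\{x\in\fr p;\ [f,x]\in\fr p\}$.

\begin{proposition}\label{stab}
The orbit $B.\xi$ is open in $\fr u^*$. The image $M$ of $P_\xi$ in $L$ has Lie algebra $\fr m$. More precisely, $M=M_0\exp\fr v$, where $M_0$ is generated by $D$ and the connected group with Lie algebra $\fr m_0$. The group $M_0$ fixes $f$.
\end{proposition}
\begin{proof}
{\bf Step 1.} Let $(e_\gamma^*)$ be the dual basis of $\fr u^*$, and let $\delta\in\Gamma_K$. By (P2), $e_\delta.\xi$ is a non-zero multiple of $e^*_{\varepsilon_K-\delta}$ if $\varepsilon_K-\delta$ is a root of $\fr u$, and is zero otherwise. So $\fr g^{R_+}.\xi$ is spanned by the $e_\gamma^*$ with $\gamma\notin\cB$, while $\fr h.\xi$ is spanned by the others. Hence $B.\xi$ is open.

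If $\delta\in R_+^T\setminus R^X$, then $K\not\subset T$ and $\varepsilon_K-\delta$ is a root of $\fr u$. Writing $\fr k$ for the Lie algebra of $M$, we obtain
\begin{equation}\label{eq:k}
\fr k+(\fr b\cap\fr l)=\fr l,\qquad \fr k\cap\fr b=\fr h^\vartheta\oplus\fr g^{R^X_+}.
\end{equation}

{\bf Step 2.} On $h+2z$, the roots of $J$ vanish and those of $T\setminus J$ are negative. So $\fr v$ is the positive part of $\fr l$ for the grading by $\ad(h+2z)$, and $\fr b\cap\fr l$ lies in the non-positive part. Since $\fr k$ is graded, \eqref{eq:k} gives $\fr v\subset\fr k$.

The centralizer $\fr l_J^f$ is contained in $\fr k$. It contains $\fr h^\vartheta$, $\fr g_X$ and, by Lemma \ref{tilde}~a), the $x_\alpha$ with $\alpha\in J\setminus X$. Taking brackets, we see that for each $\gamma\in R_-^J$ it contains $e_\gamma$ plus terms of greater height. Thus $\fr l_J^f+(\fr b\cap\fr l_J)=\fr l_J$, and \eqref{eq:k} yields $\fr k=\fr l_J^f\oplus\fr v$.

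Now $\fr l_J^f$ centralizes $h$ and $f$, hence $e$, so $\fr l_J^f\subset\fr m_0$. Also $\fr m_0\cap\fr b=\fr h^\vartheta\oplus\fr g^{R_+^X}$, because $\vartheta$ sends $R_+\setminus R^X$ into $R_-$. Therefore $\fr l_J^f=\fr m_0$ and $\fr k=\fr m$.

{\bf Step 3.} An element $b\in B_\xi$ acts trivially on $\fr b/\fr g^{R_+}$, hence on $\fr u^*/\fr g^{R_+}.\xi$. By duality it fixes $e_\beta$ for all $\beta\in\cB$. So its component in $H$ lies in $D$, which fixes $f$. Its unipotent component then lies in $B_\xi^\circ$. By Lemma \ref{comp}, $P_\xi=DP_\xi^\circ$, and the remaining assertions follow.
\end{proof}

\subsection{}\label{split}
Apply Lemma \ref{lift} to $\fr p^*$, $U$ and $\xi$. The fibre is $\{\varphi_{f+y};\ y\in\fr l\}$, and we obtain a twisted dual $A$ of $M$. The image $a_0$ of $\varphi_f$ is fixed by $M_0$, and the image of $\varphi_{f+y}$ is
$$[y]=a_0+\kappa(y,\cdot)|_{\fr m}.$$
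The form $\omega=\omega_{a_0}$ is given by $\omega(x,y)=\kappa([\tilde x,f],\tilde y)$, where $\tilde x,\tilde y\in\fr p_\xi$ lift $x,y$.

\begin{lemma}\label{cocycle}
The kernel of $\omega$ contains $\fr m_0$, $\fr v_+$ and the $\fr v_{C,2}$. The spaces $\fr v_{C,1}$ are pairwise orthogonal. If $C$ is of kind {\rm(III)}, then $\omega$ is non-degenerate on $\fr v_{C,1}$.
\end{lemma}
\begin{proof}
By (T1), $\omega$ is $\fr m_0$-invariant and $\fr m_0\subset\ker\omega$. For the bigrading by $(\ad h,\ad z)$, the form $\omega$ pairs degree $(i,j)$ only with degree $(2-i,-j)$. The $z$-degree is positive on $\fr v_+$ and zero on the other factors of \eqref{eq:m}. The part of degree $(0,0)$ is $\fr m_0$. This proves the first assertion.

The second follows from invariance: the factor $\fr{sp}_{2m}$ of $\fr m_C$ has no trivial summand in $\fr v_{C,1}$, and it centralizes the other blocks.

Let $C$ be of kind (III), with $C\setminus J=\{\alpha\}$. By Lemma \ref{tilde}~b), $x_\alpha\in\fr p_\xi$, and its image in $\fr m$ pairs non-trivially with $e_{\vartheta\alpha}\in\fr v_{C,1}$. So $\omega$ is non-zero on the simple $\fr{sp}_{2m}$-module $\fr v_{C,1}$.
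\end{proof}

Call a block {\it isolated} if it is a union of components of $T$. Let $T_\sharp$ be the complement in $T$ of the isolated blocks. Let $\fr l_\sharp$ be the sum of $\fr g_{T_\sharp}$ and the centre of $\fr l$, and put $\fr m_\sharp=\fr m\cap\fr l_\sharp$. Then $\fr m$ is the product of the $M$-stable ideals $\fr m_\sharp$ and $\fr m_C$, for $C$ isolated. Correspondingly,
\begin{equation}\label{eq:A}
A=A_\sharp\times\prod_{C\text{ isolated}}A_C,\qquad A_\sharp=A_{\fr m_\sharp},\quad A_C=A_{\fr m_C}.
\end{equation}
By Lemma \ref{cocycle}, these ideals are pairwise orthogonal for every $\omega_a$. So the connected subgroup belonging to one factor acts trivially on the other factors of $A$. Each factor is thus a twisted dual of the corresponding quotient of $M$, written $M_\sharp$ or $M_C$.

In each isolated block $C$ of kind (II) or (IV) we {\it mark} an end $\mu\notin X$. In kind (IV) we choose the end for which $K(\mu)$ is larger, as (P1) allows. Let $J_1$ be the set of unmarked elements of $J$.

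\begin{lemma}\label{factor}
Let $C$ be an isolated block. There is an affine subspace $\Sigma_C\subset\fr g_C\cap\fr l_{J_1}$ with the following properties, where $[\,\cdot\,]$ is projected to $A_C$.
\begin{itemize}
\item[a)] In kinds {\rm(I)} and {\rm(III)}, $\sigma\mapsto[\sigma]$ maps $\Sigma_C$ isomorphically onto a slice of $A_C$.
\item[b)] In kinds {\rm(II)} and {\rm(IV)}, there is $w\in\fr g_C$ such that $M.[\Sigma_C+\Bbbk w]$ is dense in $A_C$. For $y,y'$ outside a finite subset of $\Bbbk$, the points $[\sigma+yw]$ and $[\sigma'+y'w]$ are conjugate only if $\sigma=\sigma'$ and $y'=\pm y$.
\end{itemize}
In kind {\rm(II)}, the marked node has coefficient $1$ in every root occurring in $w$. In kind {\rm(IV)}, $w=e_{\varepsilon_C}$.
\end{lemma}
\begin{proof}
{\it Kind} (I). The group $M\subset L$ acts on $\fr m_C$ by inner automorphisms. Take for $\Sigma_C$ a Kostant slice of $\fr m_C$.

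{\it Kind} (II). Here $A_C\simeq\fr{so}_{2m}$. The group $M$ acts through the normalizer of $\fr{so}_{2m}$ in the adjoint group of $\fr g_C$, hence through $\mathrm O_{2m}$.

The coefficient of $\mu$ defines a grading $\fr g_C=\fr g_{-1}\oplus\fr g_0\oplus\fr g_1$. The involution $\vartheta$ exchanges $\fr g_{\pm1}$, and $\fr g_0^\vartheta$ is a standard $\fr{so}_{2m-1}\subset\fr{so}_{2m}$. A principal triple of $\fr{so}_{2m-1}$ is principal in $\fr{so}_{2m}$ (for $m=1$ it is zero). So it defines a Kostant slice $\Sigma_C+\Bbbk w'$ of $\fr{so}_{2m}$, with $\Sigma_C\subset\fr g_0^\vartheta$ and $w'\in(\fr g_{-1}\oplus\fr g_1)^\vartheta$.

The reflection in $\mathrm O_{2m}$ centralizing $\fr{so}_{2m-1}$ fixes $\Sigma_C$ and sends $w'$ to $-w'$. This proves b) with $w'$ in place of $w$. Now let $w$ be twice the $\fr g_1$-component of $w'$. Then $\vartheta(w-w')=-(w-w')$, so $w$ and $w'$ define the same linear form on $\fr m_C$.

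{\it Kinds} (III) {\it and} (IV). Take $a_0$ as origin, and write the points of $A_C$ as
$$a=(\sigma,\eta,y)\in\fr{sp}_{2m}^*\oplus\fr v_{C,1}^*\oplus\fr v_{C,2}^*,$$
the last coordinate being absent in kind (III). The group $M_0$ preserves this decomposition and acts on $\sigma$ through $\mathrm{Sp}_{2m}$.

In kind (IV), $\varepsilon_C$ is $*$-fixed and orthogonal to $X$, so $2\varepsilon_C=\varepsilon_C-\vartheta\varepsilon_C\in\mathbb Z\cB$. Hence $D$, and therefore $M_0$, acts on $y$ by $\pm1$. The group $\exp\fr v_{C,2}$ acts trivially, since $\fr v_{C,2}$ is central in $\fr m_C$ and lies in $\ker\omega$.

For $x\in\fr v_{C,1}$, the element $\exp x$ fixes $y$ and adds $\omega_a(x,\cdot)$ to $\eta$. The restriction of $\omega_a$ to $\fr v_{C,1}$ is $\omega-y([\cdot,\cdot])$. It is non-degenerate in kind (III), by Lemma \ref{cocycle}. In kind (IV) it is non-degenerate for all but finitely many $y$, because the Heisenberg bracket is. When it is non-degenerate, each $\exp\fr v$-orbit contains exactly one point with $\eta=0$. It remains to take for $\Sigma_C$ a Kostant slice of $\fr{sp}_{2m}$, and $w=e_{\varepsilon_C}$.
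\end{proof}

\begin{lemma}\label{sharp}
Assume {\rm(H)} for $\fr p$, and that $\Pi^\bullet\subset T$. Then $A_\sharp$ has a slice. Moreover, if $T_\sharp\neq\emptyset$ and some node is marked, then $T_\sharp$ lies in a member of $\cK$ containing no marked node.
\end{lemma}
\begin{proof}
If $T=T^*$, then $T_\sharp=\emptyset$, $\fr m_\sharp=\fr t$, and the action on $A_\sharp$ is trivial. Otherwise $\fr g$ is of type $D_n$ with $n$ odd, or of type $E_6$.

We use \eqref{eq:m} to compute $\fr m_\sharp$. If $\fr n\subset\fr v_+$ is an $M$-stable ideal, then by Lemma \ref{cocycle} the image of $a_0$ in $A_{\fr n}$ is fixed by $M$. So $A_{\fr n}=\fr n^*$. Below, $M'$ is the group obtained by applying Lemma \ref{lift} to $A_\sharp$ and such an $\fr n$.

\smallskip
{\it Type $D_n$.} We may suppose that $\alpha_{n-1}\in T$ and $\alpha_n\notin T$. Then $T_\sharp$ is a component $\{\alpha_{p+1},\dots,\alpha_{n-1}\}$ of $T$. Let $j$ be the odd element of $\{p,p+1\}$. Then $\{\alpha_j,\dots,\alpha_n\}\in\cK$ meets $T$ exactly in $T_\sharp$, which proves the last assertion.

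The set $T_\sharp\setminus\{\alpha_{n-1}\}$ is empty, or is an alternating block with end $\alpha_{n-2}\in X$. Hence
$$\fr m_\sharp=(\fr s\times\Bbbk z)\ltimes W^*,\qquad W^*=\fr v_+,$$
where $z$ acts on $W^*$ by $1$. Here $\fr s=\fr{sp}(W)$ if $\dim W$ is even, and $\fr s=\fr j_m$ if $\dim W=2m+1$. Take $\fr n=\fr v_+$, so that $\fr n^*=W$.

In the odd case, the vector $v$ of \ref{blocks} has an open orbit and $\fr m'=\fr{sp}_{2m}$. Lemma \ref{small} applies.

In the even case $A_\sharp=\fr m_\sharp^*$, and any non-zero vector has an open orbit. Then $A'=\fr m'^*$, and $\fr m'$ projects isomorphically onto the stabilizer of a line in $\fr{sp}(W)$. The group $M'$ acts by automorphisms of $\fr{sp}(W)$ preserving this parabolic subalgebra, so $M'$ is inner. We conclude by (H) and (T2).

\smallskip
{\it Type $E_6$.} Here $\alpha_2\in T$. By the proof of Lemma \ref{list}, a marked node exists only if $\alpha_4\notin T$. It is then $\alpha_2$, and $T_\sharp\subset\Pi\setminus\{\alpha_2\}\in\cK$. The plane $\fr h^{w_0}$ is defined by $\alpha_2=\alpha_4=\alpha_1+\alpha_6=\alpha_3+\alpha_5=0$. Up to the diagram automorphism, there are four cases.

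(i) $\alpha_4\notin T$. Then $T_\sharp$ is one of
$$\{1\},\ \{3\},\ \{1,3\},\ \{1,5\},\ \{1,3,5\},\ \{1,3,6\}.$$
In the first four cases $\fr m_\sharp=\fr h^{w_0}\oplus\fr v_+$ is $\Bbbk\times\fr r_2$ (twice), a Borel subalgebra of $\fr{sl}_3$, or $\fr r_2\times\fr r_2$. In the last two it is $\fr{gl}_2\ltimes\Bbbk^2$. All of these are biparabolic in $\fr{sl}_3$, and $\omega$ vanishes on them. The group $D$ is generated by $D^\circ$ and $\varpi_{\alpha_2}^\vee(-1)$, and the latter element centralizes $\fr l_\sharp$. So $M_\sharp$ is inner, and (H) applies.

(ii) $T=\{1,\dots,5\}$. Then $\fr m_\sharp=(\fr{so}_7\times\Bbbk z)\ltimes\fr v_+$. As a module over $\fr g_{T_0}=\fr{so}_8$, the space $\fr v_+$ is attached to the node $\alpha_3$, whereas $\fr{so}_7$ fixes a vector in the module attached to $\alpha_2$. So $\fr v_+$ is the spin module of $\fr{so}_7$. With $\fr n=\fr v_+$ we get $\fr m'=\fr g_2$, and Lemma \ref{small} applies.

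In the two remaining cases $\cB=\{\beta_1,\beta_2,\beta_3\}$. The lattice $\mathbb Z\cB$ has the basis $2\alpha_2+\alpha_4$, $\alpha_3+\alpha_4+\alpha_5$, $\alpha_1+\alpha_6$, so it is a direct summand of $\mathbb Z\Pi$. Hence $D$ and $M$ are connected.

(iii) $T=\{2,4,6\}$. Then $\fr m_\sharp=\fr h^{w_0}\oplus\fr g^{-\alpha_6}=\Bbbk\times\fr r_2$, and Lemma \ref{small} applies.

(iv) $T=\{2,3,4\}\cup I$ with $I\subset\{1,6\}$. The block $\{2,4\}$ gives $\fr j_1\subset\fr{sl}(W)$, with $\dim W=3$, and
$$\fr m_\sharp=\big((\fr j_1\times\fr s)\ltimes\Hom(W,\Bbbk^q)\big)\times\fr s',$$
where $q,\fr s,\fr s'$ are given in the table below.

Take $\fr n=\Hom(W,\Bbbk^q)$. The group $\mathrm{SL}_2\ltimes\Bbbk^2$ acts on $\mathbb P(W)$ as the special affine group of a plane. It is transitive on the points, on the lines and on the pointed lines of that plane. So a generic map $\Bbbk^q\to W$ has an open orbit. Its stabilizer in $(\mathrm{SL}_2\ltimes\Bbbk^2)\times S$, where $S\subset \mathrm{GL}_q$ corresponds to $\fr s$, is isomorphic to the stabilizer of the figure indicated:
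$$
\begin{array}{c|c|c|c|c|c}
I&q&\fr s&\fr s'&\text{figure}&\fr m'\\ \hline
\emptyset&1&\fr{gl}_1&\Bbbk&\text{point}&\fr{sl}_2\times\Bbbk\\
\{6\}&1&\fr{gl}_1&\fr r_2&\text{point}&\fr{sl}_2\times\fr r_2\\
\{1\}&2&\text{Borel of }\fr{gl}_2&0&\text{pointed line}&\fr r_2\\
\{1,6\}&2&\fr{gl}_2&0&\text{line}&\fr r_3
\end{array}
$$
These stabilizers are connected, so $M'$ is inner. Lemma \ref{small} applies once more.
\end{proof}

\subsection{}
It remains to remove the signs in Lemma \ref{factor}~b).

\begin{proposition}\label{parabolic}
Assume {\rm(H)} for $\fr p$, and that $\Pi^\bullet\subset T$. Then $\fr p$ has an affine slice.
\end{proposition}
\begin{proof}
{\bf Step 1.} Choose an affine subspace $\Sigma_\sharp\subset\fr l_\sharp$ mapping isomorphically onto a slice of $A_\sharp$. Put $\Sigma=\Sigma_\sharp+\sum_C\Sigma_C$, the sum being over the isolated blocks. Let $\mu_1,\dots,\mu_s$ be the marked nodes, and $w_1,\dots,w_s$ the corresponding vectors of Lemma \ref{factor}. Consider the forms
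$$\psi(\sigma,y)=\varphi_{f+\sigma+\sum y_iw_i},\qquad\sigma\in\Sigma,\quad y\in(\Bbbk^*)^s.$$
By \eqref{eq:A} and Lemmas \ref{factor} and \ref{lift}~b), they have a dense $P$-saturation. Moreover, among those for which $(\sigma,y_1^2,\dots,y_s^2)$ lies in a suitable dense open set, the orbit of $\psi(\sigma,y)$ determines $\sigma$ and all the $y_i^2$.

{\bf Step 2.} Let $\beta=\varepsilon_{K(\alpha)}$ with $\alpha\in J_1\setminus X$. As $d_\alpha=1$, exactly one other element of $\cB$ is not orthogonal to $\alpha$. Call it the {\it successor} $\beta^-$ of $\beta$. It is unchanged if $\alpha$ is replaced by $\alpha^*$. Its support is strictly contained in that of $\beta$, and $\langle\alpha,(\beta^-)^\vee\rangle=-1$. The roots $\varepsilon_{K(\mu_i)}$ have no successor.

Let $\cB_i$ consist of $\varepsilon_{K(\mu_i)}$ and of all the roots whose chain of successors ends there. These sets are pairwise disjoint. Define cocharacters of $H$ by
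$$\lambda_i=\sum_{\beta\in\cB_i}\beta^\vee .$$
Then $\langle\beta,\lambda_i\rangle$ is $2$ for $\beta\in\cB_i$ and $0$ for $\beta\in\cB\setminus\cB_i$. Since $\beta\in\cB_i$ if and only if $\beta^-\in\cB_i$, all the roots of $J_1$ vanish on $\lambda_i$. The support of each element of $\cB_i$ contains $K(\mu_i)$, so (P1) gives
\begin{equation}\label{eq:tri}
\langle\mu_i,\lambda_i\rangle=1,\qquad \langle\alpha,\lambda_i\rangle=0\ \text{ if }\alpha\in\Pi\text{ and } K(\mu_i)\not\subset K(\alpha).
\end{equation}
By \eqref{eq:tri} and Lemma \ref{sharp}, the roots of $T_\sharp$ also vanish on $\lambda_i$.

For $t\in(\Bbbk^*)^s$ put $\lambda(t)=\prod\lambda_i(t_i)$. We have shown that $\lambda(t)$ fixes $\Sigma$ pointwise. It multiplies $w_j$ by a character $\chi_j(t)$. This character is the restriction of $\mu_j$, or of $\mu_j+\mu_j'$ when the block is of kind (IV) and has a second end $\mu_j'$. In the latter case $K(\mu'_j)\subsetneq K(\mu_j)$, by our choice of marks.

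Number the marked nodes so that $K(\mu_1)\subset\dots\subset K(\mu_s)$. By \eqref{eq:tri}, the matrix of exponents of $\chi=(\chi_1,\dots,\chi_s)$ is unitriangular. Hence $\chi$ is an automorphism of $(\Bbbk^*)^s$.

{\bf Step 3.} Put $f_i=\sum_{\beta\in\cB_i}e_{-\beta}$ and $f_0=f-\sum f_i$. Let $V$ be the affine subspace formed by the
$$
\phi(\sigma,c)=\varphi_{f_0+\sum c_if_i+\sigma+\sum w_i},\qquad \sigma\in\Sigma,\quad c\in\Bbbk^s .
$$
If $c_i=t_i^2\ne0$ for all $i$, then
$$\lambda(t).\phi(\sigma,c)=\psi(\sigma,\chi(t)),\qquad \chi_j(t)^2=\chi_j(c).$$
Since $\chi$ is surjective, $P.V$ is dense by Step 1. Since $\chi$ is injective, Step 1 also shows that, on a dense open subset of $V$, the orbit of $\phi(\sigma,c)$ determines $\sigma$ and $c$. By Lemma \ref{C2}, $V$ is an affine slice.
\end{proof}

\begin{remark}
Take $\fr g$ of type $D_4$ and $T=\{\alpha_2\}$. The coadjoint action of $\fr p$ has no generic stabilizer (see \cite{Pan2}), so the method of \cite{TY}, which starts from a stable linear form, is unavailable. The slice above is the line
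$$\{\varphi_y;\ y\in e_{-\alpha_1}+e_{-\alpha_3}+e_{-\alpha_4}+e_{\alpha_2}+\Bbbk e_{-\varepsilon_\Pi}\}.$$
\end{remark}

\section{Slices for biparabolic subalgebras}

\subsection{}\label{reductions}
In this paragraph $\fr g$ is semisimple, $\fr q=\fr q_{S,T}$ with $S\cup T=\Pi$, and (H) is assumed for $\fr q$. For $\alpha\in S\setminus T$, the roots of $R^S_+$ involving $\alpha$ span an ideal $\fr n_\alpha$, and
$$\fr q=\fr q_{S\setminus\{\alpha\},T}\ltimes\fr n_\alpha .$$
The element $\varpi_\alpha^\vee$ is central in the first factor.

\begin{lemma}\label{typeA}
Let $K=\{\alpha_1,\dots,\alpha_{n-1}\}$ be a component of $S$ of type $A$, numbered from one end to the other. Suppose that, for some $1\leqslant a<n$, we have $\alpha_a\notin T$ and $I=\{\alpha_1,\dots,\alpha_{a-1}\}$ is empty or a component of $T$. Then $\fr q$ has an affine slice.
\end{lemma}
\begin{proof}
Let $b=n-a$ and $\fr c=\fr q\cap\fr g_{\Pi\setminus\{\alpha_1,\dots,\alpha_a\}}$, with connected group $C$. The algebra $\fr g_I\oplus\Bbbk\varpi^\vee_{\alpha_a}\simeq\fr{gl}_a$ commutes with $\fr c$. So there is a $C$-module $W$ of dimension $b$ such that $\fr q\simeq\fr q(a)$, where
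$$\fr q(k)=(\fr{gl}_k\times\fr c)\ltimes\Hom(W,\Bbbk^k).$$
For $d\leqslant a$, deleting $\alpha_1,\dots,\alpha_d$ from $S$ and $T$ gives a biparabolic subalgebra isomorphic to $\Bbbk^d\times\fr q(a-d)$. By \ref{basics}, $\fr q(a-d)$ is biparabolic. We apply Lemma \ref{lift}~c) and d) to the commutative ideal $\fr n_{\alpha_a}$, whose dual is $\Hom(\Bbbk^a,W)$.

If $a\geqslant b$, the surjections form an open orbit of $\mathrm{GL}_a\times C$. The stabilizer of the projection $\Bbbk^{a-b}\oplus W\to W$ is the connected group $(\mathrm{GL}_{a-b}\times C)\ltimes\Hom(W,\Bbbk^{a-b})$. Its Lie algebra is $\fr q(a-b)$, and (H) applies.

Let $a<b$. The module $W$ has a basis $u_{a+1},\dots,u_n$ of weight vectors. The root vectors of $\fr c$ belonging to $R^K$ act on it as the usual elementary matrices, and the other root vectors act by zero. Let $W_1$ be the span of the last $a$ basis vectors.

The upper unitriangular group is contained in $C$, and its orbit through $W_1$ is open in the Grassmannian. So an isomorphism $\Bbbk^a\to W_1$ has an open orbit, with stabilizer isomorphic to $C_{W_1}$. This group is connected by Lemma \ref{comp}. Its Lie algebra is obtained from $\fr c$ by deleting $\alpha_b$ from $S$, and (H) applies again.
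\end{proof}

\begin{lemma}\label{heis}
Let $K$ be a component of $S$, not of type $A$, with $K^\bullet=\{\alpha\}$ and $\alpha\notin T$. Then $\fr q$ has an affine slice.
\end{lemma}
\begin{proof}
The ideal $\fr n=\fr n_\alpha$ is a Heisenberg algebra with centre $\fr g^{\varepsilon_K}$. Write $Q=Q_1\ltimes N$, and let $\xi=e_{\varepsilon_K}^*$. The group $Q_1$ multiplies $\xi$ by a character, which is non-trivial on the central torus $Z$ with Lie algebra $\Bbbk\varpi_\alpha^\vee$. The orbit $N.\xi$ is the hyperplane of forms agreeing with $\xi$ on the centre.

So $Q.\xi$ is open and $Q_\xi=(Q_1)_\xi N_\xi$. As $Q_1=Z\,(Q_1)_\xi^\circ$, the group $(Q_1)_\xi$ is inner. Its Lie algebra is isomorphic to $\fr q_{S\setminus\{\alpha\},T}/\Bbbk\varpi_\alpha^\vee$. We conclude by (H), (T2) and Lemma \ref{lift}.
\end{proof}

\begin{lemma}\label{two}
Suppose that $\Pi$ is connected and $\Pi=K\cup K'$, where $K\ne\Pi$ is a component of $S$, $K'\neq\Pi$ is a component of $T$, and neither is of type $A$. Then $\fr q$ has an affine slice.
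\end{lemma}
\begin{proof}
In types $B$, $C$, $D$ and $G_2$, the connected subsets not of type $A$ are nested. So $\Pi$ is of type $F_4$ or $E_n$. We are free to exchange $S$ and $T$.

In type $F_4$ we have $S=\{2,3,4\}$ and $T=\{1,2,3\}$, and Lemma \ref{heis} applies with $\alpha=\alpha_4$.

In type $E_n$ we have $K=\{1,\dots,k\}$ with $5\leqslant k<n$, and $T=K'=\{2,\dots,n\}$. As $T^\bullet=\{\alpha_{n-1}\}$, Lemma \ref{heis} lets us assume $\alpha_{n-1}\in S$. It also settles $k=7$, where $K^\bullet=\{\alpha_1\}$. Since $\alpha_{k+1}\notin S$, three possibilities remain. Below, $E$ and $E'$ are two inequivalent $8$-dimensional simple modules of $\fr{so}_8$.

(i) $(k,n)=(5,6)$. Then $\fr q=(\fr{so}_8\times\Bbbk^2)\ltimes(E\oplus E')$, where $\Bbbk^2$ scales the two summands independently. There is an open orbit in $(E\oplus E')^*$, with $\fr m'=\fr g_2$.

(ii) $(k,n)=(6,7)$. In the same way, $\fr q=(\fr{so}_{10}\times\Bbbk^2)\ltimes(\Bbbk^{10}\oplus\Bbbk^{16})$. Fixing a non-isotropic vector leaves $\fr{so}_9\times\Bbbk$ acting on the spin module. So there is an open orbit, with $\fr m'=\fr{so}_7$.

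(iii) $(k,n)=(5,8)$ and $\alpha_7\in S$. We may take
$$Q=(P_1\times\mathrm{Spin}_8\times\Bbbk^*)\ltimes N,\qquad\fr n=\big((W\otimes E)\oplus\textstyle\bigwedge^2W\big)\times E'.$$
Here $W$ has basis $u_1,u_2,u_3$. The group $P_1$ is $\mathrm{GL}(W)$ if $\alpha_8\in S$, and the stabilizer of $\Bbbk u_1$ otherwise. The factor $\Bbbk^*$ scales $E'$. The bracket is $[u\otimes x,u'\otimes x']=(x,x')\,u\wedge u'$.

The $N$-orbits in $\fr n^*$ which do not vanish on $\bigwedge^2W$ correspond to triples consisting of a non-zero $\tau\in\bigwedge^2W^*$, a linear form on $\ker\tau\otimes E$, and a linear form on $E'$. Take $\tau=u_1^*\wedge u_2^*$, and unit vectors for the two linear forms. This triple has an open orbit, and $M'$ is its stabilizer in $P_1\times\mathrm{Spin}_8\times\Bbbk^*$.

An element of $M'$ multiplies $u_3$ by $\pm1$ and has last component $\pm1$. The centre of $\mathrm{Spin}_8$ acts on $(E,E')$ by all four pairs of signs, and $-1\in P_1$ fixes $\tau$. So $M'$ is generated by central elements and by $P_2\times G_2$, where $P_2$ is the stabilizer of $\tau$ and $u_3$ in $P_1$. The group $P_2$ is connected, with Lie algebra $\fr j_1$ or $\fr r_3$. In particular $M'$ is inner.

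In all three cases, Lemmas \ref{lift} and \ref{small} finish the proof.
\end{proof}

\subsection{}
We can now answer the question of Tauvel and Yu.

\begin{theorem}\label{result}
The coadjoint action of any biparabolic subalgebra of a reductive Lie algebra over $\Bbbk$ has an affine slice.
\end{theorem}
\begin{proof}
We use induction on the dimension of $\fr q=\fr q_{S,T}$, so (H) holds. A product of slices is a slice. By \ref{basics}, we may therefore assume that $\fr g$ is semisimple and $S\cup T=\Pi\ne\emptyset$.

Consider all the components of $S$ and of $T$, and keep those which are maximal under inclusion. They are the vertices of a graph $\mathcal G$, two of them being joined when they meet. This graph is bipartite. Being the intersection graph of connected subsets of a forest, it has no induced cycle of length $\geqslant4$. So $\mathcal G$ is a forest.

{\it Suppose that $\mathcal G$ is disconnected.} Then $\Pi=\Pi_1\sqcup\Pi_2$ with both parts non-empty, and each component of $S$ or $T$ lies in one part. If $\alpha\in S\cap T\cap\Pi_i$, all the neighbours of $\alpha$ lie in $\Pi_i$. So $\alpha^\vee$ lies in the span $\fr h_i$ of the $\varpi_\beta^\vee$, $\beta\in\Pi_i$. It follows that $\fr q$ is the product of the two ideals $\fr h_i\oplus(\fr q\cap\fr g^{R^{\Pi_i}})$. These are isomorphic to the quotients of the $\fr q_{S\cap\Pi_i,T\cap\Pi_i}$ by their centres, and (H) applies.

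{\it Suppose that $\mathcal G$ is a single vertex.} Then $\fr g$ is simple, and we may assume $S=\Pi$. If $T=\Pi$, take Kostant's slice. Otherwise use Lemma \ref{typeA} in type $A$. In the other types, use Lemma \ref{heis} if $\Pi^\bullet\not\subset T$, and Proposition \ref{parabolic} if $\Pi^\bullet\subset T$.

{\it Suppose that $\mathcal G$ is a tree with at least two vertices.} Assume first that some leaf $K$, say a component of $S$, is of type $A$. A component of $T$ which meets $K$ without being contained in it is a vertex adjacent to $K$. So there is exactly one such component, and $K\not\subset T$. This component meets $K$ in a proper connected subset, so it misses one end of $K$. Number $K$ from that end, and let $\alpha_a$ be the first node not in $T$. Then Lemma \ref{typeA} applies.

Otherwise there are two leaves $K,K'$ which are not of type $A$. Both contain the multiple edge or the branch node of the connected diagram $\Pi$, so they are adjacent. They are then the only vertices of $\mathcal G$, and Lemma \ref{two} applies.
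\end{proof}

\subsection{}
We close with the consequences for invariants. Part a) below is Panyushev's conjecture. Part b) settles Dixmier's fourth problem (see \cite{Ooms}) for biparabolic subalgebras.

\begin{corollary}\label{field}
Let $\fr q$ be a biparabolic subalgebra of a reductive Lie algebra. The following fields are purely transcendental over $\Bbbk$:
\begin{itemize}
\item[a)] the field $\Bbbk(\fr q^*)^Q$;
\item[b)] the centre of the division ring of fractions of the enveloping algebra of $\fr q$;
\item[c)] the field generated by the semi-invariant polynomials on $\fr q^*$.
\end{itemize}
\end{corollary}
\begin{proof}
Part a) follows from Theorem \ref{result} and Lemma \ref{C2}, as in \cite[\S3.3]{TY}. The fields in a) and b) are isomorphic, by a theorem of Rentschler and Vergne \cite{RV}.

The field in c) contains every rational semi-invariant. The weights of these form a lattice. Choose rational semi-invariants $g_1,\dots,g_r$ whose weights are a basis of it. They generate the field in c) over $\Bbbk(\fr q^*)^Q$. Distinct monomials in them have distinct weights, so they are algebraically independent over $\Bbbk(\fr q^*)^Q$.
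\end{proof}

\end{document}
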